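\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cyc}[1]{\mathrm{C}_{#1}}
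\newcommand{\dih}[1]{\mathrm{D}_{#1}}
\newcommand{\alt}[1]{\mathrm{A}_{#1}}
\newcommand{\sym}[1]{\mathrm{S}_{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\none}{\varnothing}
\newcommand{\ty}[1]{\mathbf{#1}}

\begin{document}

\title[Sato--Tate groups of abelian threefolds]{Sato--Tate groups of abelian threefolds:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fit\'e, Kedlaya and Sutherland state that 410 conjugacy classes of subgroups of $\USp(6)$ are Sato--Tate groups of abelian threefolds over number fields, and that 33 of them are maximal. We give a short proof of the classification, without machine computation, and find that this statement must be corrected. We also arrive at a list of 410 groups, but five of them are excluded by an obstruction in the Brauer group of $\Q$. The other 405 occur, and 29 of those are maximal.
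\end{abstract}

\maketitle

\section{Introduction}

An abelian variety $A$ of dimension $g$ over a number field $k$ determines, up to conjugacy, a compact subgroup $\ST(A)$ of $\USp(2g)$. This is its \emph{Sato--Tate group}, in which the normalized Frobenius classes of $A$ are expected to equidistribute. Three groups arise from elliptic curves, and 52 from abelian surfaces \cite{FKRS12}. For threefolds, Fit\'e, Kedlaya and Sutherland give the number as 410, with 33 groups maximal under inclusions of finite index. Their result is announced in \cite[Theorem~4.1]{FKS19} and treated at length in \cite[Theorem~1.1]{FKS21}.

The aim of this paper is a simpler proof of the classification. The result as stated in those papers is not correct, and we prove the following in its place.

\begin{theorem}\label{thm:main}
Exactly $405$ conjugacy classes of closed subgroups of $\USp(6)$ are Sato--Tate groups of abelian threefolds over number fields. Exactly $29$ of them are maximal under inclusions of finite index.
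\end{theorem}

The difference consists of five groups whose identity component is a circle. Four are among the twelve maximal groups in \cite[Table~2]{FKS19}, and the fifth is a subgroup of one of those four. A threefold with one of these Sato--Tate groups would be $k$-isogenous to a product $E\times S$ of an elliptic curve and a surface. The Galois action on the four-dimensional $\Q$-vector space $\Hom(E_{\bar k},S_{\bar k})\otimes\Q$ would then generate two commuting quaternion algebras, exactly one of them ramified at $3$. This cannot happen in $\M_4(\Q)$. A reader interested only in the correction needs just Proposition~\ref{prop:dictionary}, Lemma~\ref{lem:U}, the notation following it, and Proposition~\ref{prop:five}.

The proof has the following steps.
\begin{itemize}
\item In \S\ref{sec:background}, we replace $\ST(A)$ by the finite group through which Galois acts on the endomorphism algebra, and we prove one twisting lemma. The base field in that lemma is chosen last. This makes the embedding problems and the study of integral representations in \cite{FKS19} unnecessary.
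\item In \S\ref{sec:classification}, we draw up a list of 410 groups containing every Sato--Tate group. The main case is that of the cube of a CM elliptic curve, where one must count finite groups of unitary and antiunitary transformations of $\mathbb P^2(\C)$. The method of \cite{FKS19,FKS21} is to solve an equation in roots of unity, list the unitary groups, and then find their extensions of degree two from their normalizers. We instead sort the whole groups by their number of fixed points. The three resulting families have uniform descriptions and contain $44$, $87$ and $40$ groups.
\item In \S\ref{sec:realization}, we exclude five groups and realize the rest.
\end{itemize}

No result of \cite{FKS19,FKS21} is used in the proof, but we owe them the labels of the types, the plan of realizing only maximal groups, the treatment of CM fields, several examples, and the knowledge of which groups to expect. The passage to the endomorphism algebra and the use of twists come from \cite{FKRS12}; see also \cite{GK17}. Our description of groups with one fixed point is Goursat's classical description of subgroups of $\SO(4)$, as in \cite[Chapter~4]{CS03}. Galois modules of the form $\Hom(E_{\bar k},S_{\bar k})$ appear in \cite{FS14}, and conditions involving quaternion algebras appear for surfaces in \cite{FG18}. The introduction of \cite{FKS21} anticipates that Schur indices may matter, but only beyond dimension three.

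We do not discuss fields of definition, polarizations or moments. We have not re-examined the explicit examples and numerical checks in \cite{FKS21}.

\section{Background on Sato--Tate groups}\label{sec:background}

We write $\cyc n$ and $\dih n$ for the cyclic and dihedral groups of orders $n$ and $2n$. We put $\zeta_n=e^{2\pi i/n}$ and $\omega=\zeta_3$.

\subsection{The Sato--Tate group}

Let $A$ be a polarized abelian variety of dimension at most $3$ over a number field $k\subset\C$. Put $V=H_1(A_\C,\Q)$, with its symplectic form, and $D=\End(A_{\bar k})\otimes\Q$. Let $\Gamma_A\subset\Aut(D)$ be the image of $\Gal(\bar k/k)$. This is a finite group, and each of its subgroups equals $\Gamma_{A_{k'}}$ for some finite extension $k'/k$.

The \emph{twisted Lefschetz group} $\TL(A)$ consists of the elements of $\mathrm{Sp}(V)$ which act on $D$, by conjugation, as some element of $\Gamma_A$. By \cite[Theorem~2.16]{FKRS12}, which rests on \cite{BK15}, the group $\ST(A)$ is a maximal compact subgroup of $\TL(A)(\C)$. As in \cite{FKS19}, this may be taken as the definition.

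\subsection{Endomorphism algebras}

We use the following result of Albert and Shimura; see \cite{Oo88} or \cite[\S2]{MZ99}. The endomorphism algebra of a simple complex abelian variety of dimension $g\le3$ is $\Q$, a totally real field of degree $g$, a CM field of degree $2g$, an indefinite quaternion algebra over $\Q$ (if $g=2$), or an imaginary quadratic field (if $g=3$).

Let $A$ be a threefold. Then $D_\R=D\otimes\R$ is a product of blocks $\M_n(F)$ with $F=\R$ or $\C$. Each block acts on a summand of $V_\R$ of some dimension $2nd$, and we attach a superscript $(d)$ to the block if $d>1$. The possible blocks are
\[
\R,\ \C;\qquad \R^{(2)},\ \M_2(\R),\ \M_2(\C);\qquad \R^{(3)},\ \C^{(3)},\ \M_3(\R),\ \M_3(\C),
\]
with $nd=1,2,3$ respectively. Since $\sum nd=3$, we obtain the 14 \emph{types} of Table~\ref{tab:types}. For each type, let $\cK$ be the group of $\R$-algebra automorphisms of $D_\R$ that preserve the numbers $d$ and commute with conjugate transposition.

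The Rosati involution is positive, so we may identify it with conjugate transposition. The group $\Gamma_A$ commutes with it and preserves traces on $V$. Hence $\Gamma_A\subset\cK$.

\begin{table}[ht]
\small
\[
\begin{array}{|c|c|c|c|c|c|}\hline
\text{Type}&D_\R&\cK&\text{Listed}&\text{Occur}&\text{Maximal}\\\hline
\ty A&\R^{(3)}&1&1&1&1\\
\ty B&\C^{(3)}&\cyc2&2&2&1\\
\ty C&\R\times\R^{(2)}&1&1&1&1\\
\ty D&\C\times\R^{(2)}&\cyc2&2&2&1\\
\ty E&\R\times\R\times\R&\sym3&4&4&1\\
\ty F&\C\times\R\times\R&\cyc2^2&5&5&1\\
\ty G&\C\times\C\times\R&\cyc2\wr\sym2&5&5&2\\
\ty H&\C\times\C\times\C&\cyc2\wr\sym3&13&13&3\\
\ty I&\R\times\M_2(\R)&\Or(2)&10&10&2\\
\ty J&\C\times\M_2(\R)&\Or(2)\times\cyc2&31&31&2\\
\ty K&\R\times\M_2(\C)&\SO(3)\times\cyc2&32&32&2\\
\ty L&\C\times\M_2(\C)&\SO(3)\times\cyc2^2&122&122&2\\
\ty M&\M_3(\R)&\SO(3)&11&11&2\\
\ty N&\M_3(\C)&\PU(3)\rtimes\cyc2&171&166&8\\\hline
\text{Total}&&&410&405&29\\\hline
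\end{array}
\]
\caption{For each type, the numbers of groups listed in \S\ref{sec:classification}, of groups that occur, and of groups maximal among those that occur.}\label{tab:types}
\end{table}

\begin{proposition}\label{prop:dictionary}
Each type determines a closed connected subgroup $G^0\subset\USp(6)$ whose normalizer $N$ satisfies $N/G^0=\cK$. Different types give nonconjugate groups $G^0$. For a threefold $A$ of the given type, $\ST(A)$ is conjugate to the inverse image of $\Gamma_A$ in $N$.
\end{proposition}

\begin{proof}
Regard $\USp(6)$ as the unitary group of $\M_3(\HH)$. Embed $D_\R$ block diagonally in $\M_3(\HH)$, repeating each $\M_n(F)\subset\M_n(\HH)$ exactly $d$ times. Its commutant has a factor $\M_d(\HH)$ for each real block and a factor $\M_d(\C)$ for each complex block. Let $G^0$ be the unitary group of this commutant. It is connected and spans the commutant, so $D_\R$ is in turn the commutant of $G^0$. Thus $G^0$ determines the type, and there is a map $N\to\cK$ with kernel $G^0$. This map is onto, because $\cK$ is generated by conjugation by unitary elements of $D_\R$, conjugation by $j$ on a complex block, and permutations of equal blocks.

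The $D\otimes\C$-modules $V_\C$ and $\HH^3=\C^6$ have the same character, so we may identify them. Their two symplectic forms induce the same involution on $D_\R$. They therefore differ by an invertible self-adjoint operator $u$ commuting with $D_\R$. A square root of $u$ which is a polynomial in $u$ gives a $D_\R$-linear isometry between them. After this identification, $\TL(A)(\C)$ is an extension of $\Gamma_A$ by the complexification of $G^0$. The inverse image of $\Gamma_A$ in $N$ is then a maximal compact subgroup.
\end{proof}

It therefore suffices to classify the groups $\Gamma_A$ up to conjugacy in $\cK$. Inclusions of finite index between Sato--Tate groups correspond to inclusions between these finite groups. By the polar decomposition, subgroups of $\cK$ that are conjugate under an automorphism of $D_\R$ preserving the numbers $d$ are conjugate in $\cK$. So we may ignore the polarization when we identify $\Gamma_A$ in an example.

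\subsection{Twisting}

\begin{lemma}\label{lem:twist}
Let $M$ be $\Q$ or an imaginary quadratic field of class number one. Let $\tilde\Gamma$ be a finite subgroup of $\GL_3(M)\rtimes\Gal(M/\Q)$. There is an abelian threefold $A$ over a number field such that $D=\M_3(M)$ and $\Gamma_A$ is the image of $\tilde\Gamma$ in $\Aut(D)$.
\end{lemma}

\begin{proof}
The group $\tilde\Gamma$ acts semilinearly on $M^3$. It preserves the sum of the translates of $\mathcal O_M^3$, which is a free $\mathcal O_M$-module. So we may assume that $\tilde\Gamma\subset\GL_3(\mathcal O_M)\rtimes\Gal(M/\Q)$.

Embed $\tilde\Gamma$ in some $\sym r$, and choose an $\sym r$-extension $L/\Q$ linearly disjoint from $M$. This embedding and the projection to $\Gal(M/\Q)$ make $\tilde\Gamma$ a subgroup of $\sym r\times\Gal(M/\Q)=\Gal(LM/\Q)$. Let $k$ be its fixed field.

Take an elliptic curve $E/\Q$ with geometric endomorphism ring $\mathcal O_M$. Write $\gamma\in\tilde\Gamma$ as $(\xi(\gamma),\gamma|_M)$. Then $\xi$ is a $1$-cocycle of $\Gal(LM/k)$ with values in $\Aut(E^3_{LM})$. Let $A$ be the twist of $E_k^3$ by $\xi$. The element $\gamma$ acts on its endomorphisms by $\alpha\mapsto\xi(\gamma)\,\gamma(\alpha)\,\xi(\gamma)^{-1}$, as required.
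\end{proof}

\section{Classification}\label{sec:classification}

In this section $A$ is an abelian threefold and $\Gamma=\Gamma_A$.

\begin{theorem}\label{thm:list}
The group $\Gamma$ belongs to one of the $410$ distinct conjugacy classes listed in this section and counted in Table~\ref{tab:types}.
\end{theorem}

\subsection{Commutative endomorphism algebras}\label{sec:comm}

For types $\ty A$ to $\ty F$ we list all subgroups of $\cK$. There are $1,2,1,2,4,5$ classes respectively.

In types $\ty G$ and $\ty H$, the CM fields that are factors of $D$ are pairwise nonisomorphic, since elliptic curves with the same CM field are geometrically isogenous. So $\Gamma$ lies in the product of their automorphism groups. The automorphism group of a CM field has order dividing the degree, and complex conjugation is a central involution in it. The field of a simple CM surface is not biquadratic, as every CM type of a biquadratic field is induced from a quadratic subfield. Hence each automorphism group is generated by complex conjugation, or is $\cyc4$ for a quartic field, or is $\cyc6$ for a sextic field.

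In type $\ty G$ it follows that $\Gamma$ lies in the group $\cyc2^2$ of sign changes or in $\cyc4$. This gives $4+1=5$ classes. In type $\ty H$ it lies in the group $\cyc2^3$ of sign changes, in $\cyc4\times\cyc2$, or in $\cyc6$. The first of these has $1+3+3+1$ subgroups up to conjugacy in $\cK$. The second adds itself and two nonconjugate cyclic groups of order $4$. The third adds $\cyc3$ and $\cyc6$. This gives $13$ classes.

\subsection{Point groups}\label{sec:point}

Consider types $\ty I$ to $\ty M$. The automorphisms of $\M_2(\R)$, $\M_2(\C)$ and $\M_3(\R)$ that commute with conjugate transposition form the groups $\Or(2)$, $\Or(3)=\SO(3)\times\cyc2$ and $\SO(3)$. Their standard representations are the traceless symmetric, traceless Hermitian and antisymmetric matrices respectively. Each of these spaces inherits a $\Gamma$-stable $\Q$-structure from $D$, so $\Gamma$ has rational traces on it.

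Write $\cK=R\times\cyc2^r$ with $R=\Or(2)$ or $\SO(3)$, and let $P$ be the image of $\Gamma$ in $R$. The rotations in $P$ have order $1,2,3,4$ or $6$. So $P$ is one of the ten groups $\cyc n,\dih n$ ($n=1,2,3,4,6$) in $\Or(2)$, or one of the eleven groups
\[
\cyc1,\ \cyc2,\ \cyc3,\ \cyc4,\ \cyc6,\ \dih2,\ \dih3,\ \dih4,\ \dih6,\ \alt4,\ \sym4
\]
in $\SO(3)$. We list all subgroups of $\cK$ with such an image.

Such a subgroup is given by $P$, its intersection $C$ with $\cyc2^r$, and a homomorphism $P\to\cyc2^r/C$. If $h$ is the index of $C$, the number of homomorphisms up to the normalizer of $P$ is
\[
\begin{array}{ll}
1&\text{for }\cyc1,\cyc3,\alt4,\\
h&\text{for }\cyc2,\cyc4,\cyc6,\dih1,\dih3,\sym4,\\
h(h+1)/2&\text{for }\dih4,\dih6,\text{ and }\dih2\subset\Or(2),\\
(h^2+3h+2)/6&\text{for }\dih2\subset\SO(3).
\end{array}
\]
Indeed, in the last two lines the abelianization is $\cyc2^2$, and the normalizer acts on it through $\sym2$ and $\sym3$ respectively. For $R=\Or(2)$ and $h=1,2$, the sums over $P$ are $10,21$. For $R=\SO(3)$ and $h=1,2,4$, they are $11,21,48$. The numbers of classes for $\ty I,\ty J,\ty K,\ty L,\ty M$ are therefore
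\[
10,\qquad 10+21=31,\qquad 11+21=32,\qquad 11+3\cdot21+48=122,\qquad 11.
\]
(These are the classical counts of crystallographic and magnetic point groups.) Each type has two maximal groups $P\times\cyc2^r$, with $P=\dih4,\dih6$ in $\Or(2)$ and $P=\sym4,\dih6$ in $\SO(3)$.

\subsection{The cube of a CM elliptic curve}\label{sec:N}

In type $\ty N$ we have $D\simeq\M_3(M)$ for an imaginary quadratic field $M$. The group $\cK=\PU(3)\rtimes\langle c\rangle$, where $c$ is complex conjugation, acts on $\mathbb P^2(\C)$. We call $H=\Gamma\cap\PU(3)$ the \emph{unitary part} of $\Gamma$. By Skolem--Noether it lies in $D^\times/M^\times\simeq\PGL_3(M)$.

A \emph{frame} is a set of three mutually orthogonal points of $\mathbb P^2(\C)$. The standard frame has stabilizer $T\rtimes W$, where $T$ is the diagonal torus of $\PU(3)$ and $W=\sym3\times\langle c\rangle$. Let $T[n]\simeq\cyc n^2$ be the $n$-torsion of $T$, and put
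\[
Z=\langle\diag(1,\omega,\omega^2)\rangle,\qquad \Delta_{n,r}=\langle\diag(1,\zeta_n,\zeta_n^r)\rangle.
\]
The group $Z$ is the subgroup of $T$ fixed by a $3$-cycle.

\begin{lemma}\label{lem:diag}
A subgroup $\Delta$ of $H\cap T$ either lies in $T[4]$ or $T[6]$, or is conjugate to one of
\[
\Delta_{8,3},\quad\Delta_{8,5},\quad\Delta_{12,5},\quad\Delta_{12,7},\quad\Delta_{7,3}.
\]
The first four of these force $M=\Q(\sqrt{-2}),\Q(i),\Q(i),\Q(\omega)$ respectively. Altogether the groups described form $22$ conjugacy classes.
\end{lemma}

\begin{proof}
Suppose the exponent $n$ of $\Delta$ divides neither $4$ nor $6$. Then $\varphi(n)>2$, so $G=\Gal(M(\zeta_n)/M)$ is a nontrivial subgroup of $(\Z/n)^\times$, of index at most $2$. The inverse image of $\Delta$ in $\GL_3(M)$ has three eigencharacters $x,y,z$. They are permuted by $\Gal(\overline\Q/M)$, and their ratios generate the character group of $\Delta$. If two were equal, all three would be Galois invariant and $G$ would be trivial. So they are distinct, and $G$ is an abelian quotient of a subgroup of $\sym3$. It is therefore generated by an element $r$ that comes from a transposition or from a $3$-cycle.

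For a transposition fixing $x$ we have $z/x=(y/x)^r$, so $\Delta$ is $\Delta_{n,r}$. Moreover $\varphi(n)=4$, and $M$ is the fixed field of $r$ in $\Q(\zeta_n)$. As $M$ is imaginary, this leaves the first four groups. For a $3$-cycle we have $y/z=(x/y)^r$ and $z/x=(x/y)^{r^2}$. Then $x/y$ has order $n$, so $n$ divides $1+r+r^2$. Also $\varphi(n)=6$. Hence $n=7$, and both values $r=2,4$ give conjugates of $\Delta_{7,3}$.

Subgroups of $T$ are conjugate in $\cK$ exactly when they are conjugate under $\sym3$. The group $T[2]$ has two invariant subgroups, and three others that are permuted naturally. The group $T[3]$ has three invariant subgroups $1,Z,T[3]$, and three others that are permuted naturally. So the subgroups of $T[6]$ form $2\cdot3+2+3+2=13$ classes. There are four classes of exponent $4$, represented by $\Delta_{4,1}$, $\Delta_{4,3}$, a subgroup of index $2$ in $T[4]$, and $T[4]$. The five cyclic groups are distinguished by their orders and by which of their elements have a repeated eigenvalue. The total is $13+4+5=22$.
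\end{proof}

\subsubsection{Several fixed points}\label{sec:several}

Suppose $\Gamma$ fixes two points $p,p'$. It also fixes the point orthogonal to both, and the point of the line $pp'$ orthogonal to $p$. So it fixes a frame pointwise, and we may assume $\Gamma\subset T\rtimes\langle c\rangle$. Since $tct^{-1}=t^2c$, every element of $Tc$ is $T$-conjugate to $c$. Thus $\Gamma$ is conjugate to $\Delta$ or $\Delta\rtimes\langle c\rangle$, with $\Delta$ as in Lemma~\ref{lem:diag}. This gives $44$ classes.

\subsubsection{One fixed point}\label{sec:one}

Let $\cS\subset\cK$ be the stabilizer of $(1:0:0)$. Lift each of its elements so as to fix the vector $(1,0,0)$. This identifies $\cS$ with the group of unitary and antiunitary transformations of the orthogonal complement $\C^2$. Two subgroups of $\cS$ with no other fixed point are conjugate in $\cK$ only if they are conjugate in $\cS$.

\begin{lemma}\label{lem:U}
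Suppose that $(1:0:0)$ is the only fixed point of $\Gamma$. Then $\Gamma$ preserves an $M$-subspace $U\subset\C^2$ with $U\otimes_\Q\R=\C^2$.
\end{lemma}

\begin{proof}
Put $e=\diag(1,0,0)$. The only proper nonzero invariant subspaces of $\C^3$ are the image and kernel of $e$. A Hermitian matrix fixed by $\Gamma$ has invariant eigenspaces, so these matrices form the space $\R e+\R(1-e)$. This space is spanned by elements of $D$, because $\Gamma$ and the Rosati involution preserve $D$. It thus contains a nonscalar $\alpha\in D$. The simple and the double eigenvalue of $\alpha$ both lie in $M$, so $e\in M[\alpha]\subset D$. Now take $U=(1-e)De$, and identify $(1-e)\M_3(\C)e$ with $\C^2$ by evaluating at $(1,0,0)$.
\end{proof}

Identify $\C^2$ with $\HH$, with $\C$ acting on the left. The elements of $\cS$ are the maps
\[
[a,b]\colon x\mapsto axb^{-1},\qquad a\in\Un(1)\cup\Un(1)j,\quad |b|=1,
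\]
and $[a,b]=[-a,-b]$. Let $\pi(b)\in\SO(3)$ be conjugation by $b$ on the pure quaternions. The map $\C x\mapsto x^{-1}ix$ identifies the set of complex lines in $\HH$ with the sphere $S^2$. There $[a,b]$ acts as $\pi(b)$ if it is unitary, and as $-\pi(b)$ otherwise. A subgroup of $\cS$ has just one fixed point in $\mathbb P^2(\C)$ exactly when it has none on $S^2$.

Let $m$ be the number of scalars $[a,1]$, $a\in\Un(1)$, in $\Gamma$. Let $P\subset\SO(3)$ be the image of $H$. Assume for now that $m$ is even. Then $\pi(b)\mapsto a^m$, for $[a,b]\in H$, is a well-defined character $\chi$ of $P$, and
\[
H=\{[a,b]: a\in\Un(1),\ \pi(b)\in P,\ a^m=\chi(\pi(b))\}.
\]
If $\Gamma\ne H$, conjugation by a scalar puts any chosen element of $\Gamma\setminus H$ in the form $[j,b]$. Put $q=\pi(b)$. The element $[j,b]$ normalizes $H$ and has its square in $H$ exactly when
\begin{equation}\label{eq:q}
qPq^{-1}=P,\qquad\chi(qpq^{-1})=\chi(p)^{-1}\ \ (p\in P),\qquad q^2\in\ker\chi.
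\end{equation}
We write $\Gamma(m,P,\chi,q)$ for the group generated by $H$ and $[j,b]$, and $\Gamma(m,P,\chi,\none)$ for $H$. The conjugacy class depends on $q$ only through $qP$. Conversely it determines $(m,P,\chi,qP)$, up to conjugation in $\SO(3)$ and inversion of $\chi$.

\begin{table}[ht]
\small
\[
\begin{array}{|c|c|c|c|c|}\hline
P&\chi&m&q&\text{Classes}\\\hline
\cyc1&1&2,4,6&1&3\\
\cyc2,\ \cyc3&1&2,4,6&1,\ *&12\\
\cyc2&\eps&2,4,6&1&3\\
\cyc4&\eps&2,4&1&2\\
\cyc6&\eps&2,6&1&2\\
\dih2,\ \dih3&1,\ \eps&2,4,6&\none,\ 1,\ *&36\\
\dih4,\ \sym4&\eps&2,4&\none,\ 1&8\\
\dih6&\eps&2,6&\none,\ 1&4\\
\alt4&1&2,4,6&\none,\ 1,\ *&9\\
\alt4&\text{of order }3&2&\none,\ *&2\\\hline
\end{array}
\]
\caption{The 81 groups with one fixed point and $m$ even. Here $\eps$ is a character of order $2$ equal to $-1$ on all elements of order $4$ or $6$, and $*$ stands for a nontrivial coset $qP$. Both are unique up to conjugacy. For cyclic $P$, the rotation $q$ has the same axis as $P$.}\label{tab:one}
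\end{table}

\begin{lemma}\label{lem:one}
Let $\Gamma$ be any finite subgroup of $\cS$ that has no fixed point on $S^2$ and preserves a space $U$ as in Lemma~\ref{lem:U}. If $m$ is even, it is conjugate to one of the $81$ groups of Table~\ref{tab:one}. If $m$ is odd, it belongs to one of $6$ further classes.
\end{lemma}

\begin{proof}
If $[a,b]\in H$ and $\pi(b)$ has angle $\theta$, then the determinant $a^2$ and the trace $\pm2a\cos(\theta/2)$ lie in $M$. So $\cos^2(\theta/2)$ is rational, and $P$ is one of the eleven groups of \S\ref{sec:point}. Also $\zeta_m\in M$, so $m\in\{1,2,3,4,6\}$.

Let $m$ be even. If $P=1$, then $q^2=1$ and $-q$ has no fixed point on $S^2$, so $q=1$. If $P=\cyc n$ with $n>1$, then $\Gamma\ne H$ and $-q$ exchanges the two poles of $P$. So $q$ is a rotation about the axis of $P$. By \eqref{eq:q}, we have $\chi^2=1$ and $q\in\cyc{2n}$, and $q\notin P$ is possible exactly when $\chi=1$.

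If $m=4$ or $6$, the roots of unity of $M$ have order dividing $m$, and $a^2\in M$ gives $\chi^2=1$. All characters of $\dih n$ and $\sym4$ satisfy $\chi^2=1$ as well. So $\chi^2\ne1$ only if $m=2$ and $P=\alt4$. In that case \eqref{eq:q} requires $q\in\sym4\setminus\alt4$.

Suppose $p\in P$ has order $4$ or $6$. The corresponding traces are $\pm a\sqrt2$ or $\pm a\sqrt3$, so $a=1$ is impossible. Hence $\chi(p)=-1$, and we may take $a=\zeta_{2m}$. Since $\zeta_{12}\sqrt2\notin\Q(\omega)$ and $\zeta_8\sqrt3\notin\Q(i)$, order $4$ excludes $m=6$ and order $6$ excludes $m=4$. This gives the first three columns of the table.

It remains to find $q$ when $P$ is not cyclic and $\chi^2=1$. The stabilizer of $(P,\chi)$ in $\SO(3)$, taken modulo $P$, is trivial for $\dih4$, $\dih6$ and $\sym4$. It is $\sym3$ for $(\dih2,1)$, and $\cyc2$ in the other cases. When nontrivial it has one class of involutions. That class is represented by a rotation of order $2$, which satisfies \eqref{eq:q}. This completes the table.

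Now let $m$ be odd, so that the scalar $-1$ is not in $\Gamma$. The group $\Gamma'=\Gamma\times\{\pm1\}$ appears in the table, and $-1$ is not a square in it. But $[j,1]^2=-1$, and $[1,b]^2=-1$ when $\pi(b)$ has order $2$. So for $\Gamma'$ the entry $q$ is not $1$, and $\ker\chi$ has odd order. Hence $\Gamma'$ is one of
\begin{equation}\label{eq:odd}
\Gamma(2m,\cyc3,1,*),\quad\Gamma(2m,\dih3,\eps,\none),\quad\Gamma(2m,\dih3,\eps,*)\qquad(m=1,3).
\end{equation}
Each is generated by $-1$, the normal $3$-subgroup $\langle[\zeta_m,1],[1,\omega]\rangle$, and one or both of the commuting involutions $[i,j]$ and $[j,i]$. A complement to $\{\pm1\}$ is obtained by choosing a sign for each involution present. Conjugation by $[j,1]$ and by $[i,1]$ changes these signs independently. So each of the six groups $\Gamma'$ yields exactly one class.
\end{proof}

This gives $87$ classes with one fixed point.

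\subsubsection{No fixed point}\label{sec:none}

If $\Gamma$ has no fixed point, then $H$ is irreducible. To see this, decompose $\C^3$ into isotypic components for the inverse image of $H$ in $\Un(3)$. The group $\Gamma/H$ has order at most $2$, so it preserves a component of odd dimension, which must be $\C^3$. Thus $H$ is irreducible or trivial. In the second case $\Gamma$ is generated by an antiunitary map $\sigma$ whose square is a real scalar of determinant $1$. Then $\sigma^2=1$, and a nonzero vector $v+\sigma v$ gives a fixed point.

Put $\Theta=Z\rtimes\cyc3\simeq\F_3^2$. The \emph{Hessian group} is generated by $T[3]\rtimes\sym3$ and the matrix
\[
\Phi=\tfrac1{\sqrt{-3}}(\omega^{ab})_{0\le a,b\le2}.
\]
It is an extension of $\SL_2(\F_3)$ by $\Theta$. We use the classical list of primitive groups \cite[Chapter~XII]{MBD61}. Up to conjugacy, the irreducible finite subgroups of $\PU(3)$ preserving no frame are $\alt5$, $\alt6$, $\PSL_2(\F_7)$, and the subgroups of orders $36,72,216$ of the Hessian group that contain $\Theta$. Lemma~\ref{lem:diag} excludes elements of order $5$, and with them $\alt5$ and $\alt6$.

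\begin{lemma}\label{lem:split}
Let $G$ be a finite subgroup of $T\rtimes W$ whose image $W'\subset W$ contains $\cyc3$. Put $\Delta=G\cap T$. Then $G$ is $T$-conjugate to $\Delta\rtimes W'$.
\end{lemma}

\begin{proof}
It suffices to show that $H^1(W',T/\Delta)=0$. If $\rho$ generates $\cyc3$, then $1-\rho$ is an isogeny of degree $3$ of the torus $T/\Delta$. So $H^1(\cyc3,T/\Delta)=0$, and $(T/\Delta)^{\cyc3}$ has order $3$. Since $W'/\cyc3$ is a $2$-group, inflation--restriction gives the claim.
\end{proof}

Suppose $H$ preserves the standard frame. It permutes the frame transitively, so $\Delta=H\cap T$ is stable under $\cyc3$. Also $\Delta\ne1$, since an irreducible group has at least $9$ elements. By Lemma~\ref{lem:diag}, we may assume that $\Delta$ is $Z$ or one of
\begin{equation}\label{eq:six}
T[2],\quad Z\times T[2],\quad T[3],\quad T[4],\quad T[6],\quad\Delta_{7,3}.
\end{equation}
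In every case the fixed points of $\Delta$ are just the three points of the frame.

If $\Delta\ne Z$, then $H$ preserves no other frame. Indeed, let $\Delta'$ be the kernel of the action of $H$ on a second frame. The same discussion applies to $\Delta'$, so $\Delta'\not\subset T$. Its image in $\sym3$ is a nontrivial abelian normal subgroup of a transitive group, hence is $\cyc3$. Therefore $\Delta'\cap T\subset Z$. This intersection is not $Z$, because $\Delta'$ has a fixed point. So $|\Delta'|=3$, and by symmetry $|\Delta|=3$.

There are now three disjoint cases.
\begin{itemize}
\item \emph{The group $H$ preserves a frame, and $\Delta$ is in \eqref{eq:six}.} The frame is unique, so $\Gamma$ preserves it. By Lemma~\ref{lem:split} we may assume $\Gamma=\Delta\rtimes W'$. Five subgroups $W'$ of $W$ contain $\cyc3$, and all are normal. The first five groups in \eqref{eq:six} are stable under $W$, while $\Delta_{7,3}$ has stabilizer $\cyc3\times\langle c\rangle$. This gives $25+2=27$ classes, distinct by the uniqueness of the frame.

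\item \emph{The group $H$ is $\Theta$, $Z\rtimes\sym3$, or a primitive subgroup of the Hessian group.} By Lemma~\ref{lem:split} this covers the case $\Delta=Z$. Here $\Theta$ is the largest normal $3$-subgroup of $H$, so $\Gamma$ lies in the normalizer $N(\Theta)$ of $\Theta$ in $\cK$. Commutators of lifts define a nondegenerate pairing on $\Theta$. Together with Schur's lemma, this shows that $\Theta$ is its own centralizer in $\PU(3)$. The pairing is preserved by unitary elements of $N(\Theta)$ and inverted by antiunitary ones. Since $N(\Theta)$ contains $c$ and the Hessian group, we get $N(\Theta)/\Theta=\GL_2(\F_3)$.

We must thus count the classes of subgroups of $\GL_2(\F_3)$ whose intersection with $\SL_2(\F_3)$ does not have order $3$ or $6$. Those containing $-1$ correspond to the eleven classes of subgroups of $\PGL_2(\F_3)\simeq\sym4$, with $\cyc3$ and $\sym3$ removed. The others are trivial or generated by a reflection. This gives $9+2=11$ classes.

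\item \emph{The group $H$ is $\PSL_2(\F_7)$.} Its centralizer in $\PU(3)$ is trivial. Its outer automorphism exchanges its two representations of degree $3$, which are complex conjugate. So its normalizer in $\cK$ is $\PGL_2(\F_7)$, with unitary part $H$. This gives $2$ classes.
\end{itemize}

There are thus $40$ classes without a fixed point, and $44+87+40=171$ classes of type $\ty N$. Theorem~\ref{thm:list} is proved.

\section{Realization}\label{sec:realization}

In view of Proposition~\ref{prop:dictionary} and Theorem~\ref{thm:list}, the following implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:real}
A group listed in \S\ref{sec:classification} is conjugate to $\Gamma_A$ for some abelian threefold $A$ over a number field if and only if it is not one of
\begin{equation}\label{eq:five}
\begin{gathered}
\Gamma(4,\dih3,1,1),\qquad\Gamma(4,\dih3,\eps,*),\\
\Gamma(6,\dih2,1,1),\qquad\Gamma(6,\dih2,\eps,*),\qquad\Gamma(6,\alt4,1,1).
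\end{gathered}
\end{equation}
Among the remaining $405$ groups, exactly $29$ are maximal.
\end{theorem}

\subsection{Upper bound}

\begin{proposition}\label{prop:five}
No group in \eqref{eq:five} preserves a $\Q$-structure on the real vector space $\HH$. By Lemma~\ref{lem:U}, none of them is conjugate to a group $\Gamma_A$.
\end{proposition}

\begin{proof}
The first four groups have the following generators:
\[
\begin{array}{lllll}
\Gamma(4,\dih3,1,1):&[i,1],&[1,\zeta_6],&[1,j],&[j,1];\\
\Gamma(4,\dih3,\eps,*):&[i,1],&[1,\zeta_6],&[\zeta_8,j],&[j,i];\\
\Gamma(6,\dih2,1,1):&[1,i],&[\zeta_6,1],&[j,1],&[1,j];\\
\Gamma(6,\dih2,\eps,*):&[1,i],&[\zeta_6,1],&[j,\zeta_8],&[i,j].
\end{array}
\]
Conjugation by the $\R$-linear map $x\mapsto\bar x$ turns $[a,b]$ into $[b,a]$. It carries the first two groups to the next two. The fifth group contains the third. So it suffices to treat the first two.

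Let $\Lambda\subset\End_\R(\HH)$ be the $\Q$-span of the group. If the group preserves a $\Q$-structure, then $\Lambda$ embeds in $\M_4(\Q)$. Write $L_x$ and $R_x$ for left and right multiplication by $x$. In both cases $\Lambda$ contains $L_i$ and $R_{\sqrt3\,i}$.

In the first case $\Lambda$ also contains $L_j$ and $R_j$. It therefore contains the commuting quaternion algebras
\[
\Q\langle L_i,L_j\rangle\simeq(-1,-1)_\Q,\qquad\Q\langle R_{\sqrt3\,i},R_j\rangle\simeq(-3,-1)_\Q.
\]
In the second case it contains $R_{\sqrt3\,i}\,[j,i]=L_{\sqrt3\,j}$ and $L_{1-i}\,[\zeta_8,j]=-R_{\sqrt2\,j}$. It therefore contains the commuting quaternion algebras
\[
\Q\langle L_i,L_{\sqrt3\,j}\rangle\simeq(-1,-3)_\Q,\qquad\Q\langle R_{\sqrt3\,i},R_{\sqrt2\,j}\rangle\simeq(-3,-2)_\Q.
\]
The algebra $(-1,-3)_\Q$ is ramified at $3$, while $(-1,-1)_\Q$ and $(-3,-2)_\Q$ are not. So in each case the tensor product of the two algebras is a nonsplit central simple algebra of dimension $16$ contained in $\Lambda$. Such an algebra does not embed in $\M_4(\Q)$.
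\end{proof}

\begin{remark}
Rows 1, 2, 4 and 7 of \cite[Table~2]{FKS19} describe the groups $\Gamma(4,\dih3,\eps,*)$, $\Gamma(6,\dih2,\eps,*)$, $\Gamma(4,\dih3,1,1)$ and $\Gamma(6,\alt4,1,1)$. Their labels there are $\langle48,15\rangle$, $\langle48,15\rangle$, $\langle48,41\rangle$ and $\langle144,127\rangle$. These are exactly the rows whose realization in \cite{FKS19} depends on Remark~2.14 of that paper. That remark lets complex conjugation act on an endomorphism ring by $g\mapsto\delta^{-1}\bar g\delta$, with $\delta=\diag(2,1)$ or $\diag(3,1)$. This automorphism has infinite order, so it is not a Galois action. Proposition~\ref{prop:five} shows that no other construction can take its place.

The underlying fact about finite groups is not new: $\langle48,15\rangle$ and $\langle48,41\rangle$ are known to have real representations of degree $4$ with rational character and Schur index $2$ over $\Q$. What Lemma~\ref{lem:U} adds is that a threefold would realize such a representation over $\Q$.
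\end{remark}

\subsection{Lower bound}

By base extension, it is enough to realize the maximal groups.

\subsubsection{Types $\ty A$ to $\ty M$}

We found $21$ maximal groups in \S\S\ref{sec:comm}--\ref{sec:point}. For type $\ty M$, apply Lemma~\ref{lem:twist} to $\sym4,\dih6\subset\SL_3(\Z)$, the rotation groups of the cubic and hexagonal lattices. For the other types we use the following standard abelian varieties over $\Q$.
\begin{itemize}
\item If $f$ has degree $n\ge5$ and Galois group $\sym n$, the Jacobian of $y^2=f(x)$ has $D=\Q$ \cite[Theorem~2.1]{Za00}. We take $n=5,7$.
\item The Jacobian of $y^3=x^4+x+1$ has $D=\Q(\omega)$, as follows from \cite[\S6.1.3]{Upt09}. Those of $y^2=x^5+1$ and $y^2=x^7+1$ have $D=\Q(\zeta_5)$ and $\Q(\zeta_7)$. In all three cases $\Gamma_A=\Aut(D)$.
\item For $n=2,3$, let $L$ be a field of degree $n$ whose normal closure has group $\sym n$. Let $p$ split completely in $L$. Take an elliptic curve over $L$ whose $j$-invariant is nonintegral at exactly one prime above $p$. It has no CM. Its conjugates are pairwise nonisogenous over $\overline\Q$, since isogenies preserve potentially good reduction. Its Weil restriction therefore has $D=\Q^n$ and $\Gamma_A=\sym n$.
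\item There are surfaces with $D_\R=\M_2(\R)$ and $\Gamma_A=\dih4$ or $\dih6$, and with $D_\R=\M_2(\C)$ and $\Gamma_A=\sym4\times\cyc2$ or $\dih6\times\cyc2$. These are the entries $J(E_4)$, $J(E_6)$, $J(O)$, $J(D_6)$ of \cite[Table~11]{FKRS12}.
\item A product of $n=2$ or $3$ elliptic curves with CM by distinct fields among $\Q(i),\Q(\sqrt{-2}),\Q(\omega)$ has $\Gamma_A=\cyc2^n$.
\end{itemize}

The threefolds in this list realize the maximal groups of types $\ty A,\ty B,\ty E$, and the groups $\cyc6$ and $\cyc2^3$ of type $\ty H$. Now let $S$ be one of the surfaces. If $E/\Q$ has no CM and is not a geometric isogeny factor of $S$, then $\Gamma_{E\times S}=\Gamma_S$. This settles types $\ty C,\ty G,\ty I,\ty K$.

The field of definition of the endomorphisms of $S$ has at most seven quadratic subfields. It therefore omits one of the nine imaginary quadratic fields of class number one. If $E/\Q$ has CM by that field, then $\Gamma_{E\times S}=\cyc2\times\Gamma_S$. This settles types $\ty D,\ty F,\ty J,\ty L$, and the group $\cyc4\times\cyc2$ of type $\ty H$.

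\subsubsection{Type $\ty N$}

Consider the eight groups of Table~\ref{tab:max}. They correspond to the other eight rows of \cite[Table~2]{FKS19}.

\begin{table}[ht]
\small
\[
\begin{array}{|l|c|c||l|c|c|}\hline
\text{Group}&\text{Order}&M&\text{Group}&\text{Order}&M\\\hline
X_1=T[4]\rtimes W&192&\Q(i)&X_5=\Gamma(4,\sym4,\eps,1)&192&\Q(i)\\
X_2=T[6]\rtimes W&432&\Q(\omega)&X_6=\Gamma(2,\sym4,\eps,1)&96&\Q(\sqrt{-2})\\
X_3=N(\Theta)&432&\Q(\omega)&X_7=\Gamma(6,\alt4,1,*)&144&\Q(\omega)\\
X_4=\PGL_2(\F_7)&336&\Q(\sqrt{-7})&X_8=\Gamma(4,\dih3,1,*)&48&\Q(i)\\\hline
\end{array}
\]
\caption{The maximal groups of type $\ty N$.}\label{tab:max}
\end{table}

\begin{lemma}\label{lem:eight}
Each group in Table~\ref{tab:max} is conjugate to $\Gamma_A$ for a threefold with $D=\M_3(M)$, where $M$ is the field shown.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:twist}, it suffices to lift each group to a finite group of semilinear maps of $M^3$. For $X_1$ and $X_2$, use $c$ and the monomial matrices whose nonzero entries are roots of unity in $M$.

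For $X_3$, use the group generated by $\diag(\omega,1,1)$, the permutation matrices and $\Phi$. It is finite, since its projective image is finite and its determinants are roots of unity in $M$. It is normalized by $c$, since $\bar\Phi=\Phi^{-1}$.

For $X_4$, a representation of $\PSL_2(\F_7)$ of degree $3$ is defined over its character field $M$, because an involution has a simple eigenvalue. An involution in $\PGL_2(\F_7)\setminus\PSL_2(\F_7)$ carries this representation to its conjugate. Its action is thus induced by some $\sigma=gc$ with $g\in\GL_3(M)$. By Schur's lemma $\sigma^2$ is a scalar $\lambda$, which is rational because it commutes with $\sigma$. Taking determinants gives $\lambda^3=|\det g|^2$. Hence $(\lambda/\det g)\sigma$ is an involution, and adjoining it gives the lift.

For the last four groups, let $B\subset\HH$ be a quaternion algebra over $\Q$, and let $u,v\in B$ be anticommuting nonzero pure quaternions. Conjugation by a suitable left multiplication replaces $i,j$ by $u/|u|,v/|v|$, both in the complex structure and in the first entry of each $[a,b]$. We extend the notation $[a,b]$ to all pairs with $|a|=|b|\neq0$.

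For $X_5,X_6,X_7$ take $B=\Q\langle i,j\rangle$. It contains the $24$ Hurwitz units $b$, which form $\pi^{-1}(\alt4)$. These three groups are generated by the corresponding elements $[1,b]$ together with those shown below. For $X_8$ take $B=\Q\langle\sqrt3\,i,j\rangle$; all generators are shown.
\[
\begin{array}{c|c|c|l}
&u&v&\text{generators}\\\hline
X_5&i&j&[u,1],\ [1+u,1+i],\ [v,1]\\
X_6&i+ij&j&[u,1+i],\ [v,1]\\
X_7&i+j+ij&i-j&[(1+u)/2,1],\ [v,1+i]\\
X_8&j&\sqrt3\,i&[u,1],\ [1,\zeta_6],\ [1,j],\ [v,v]
\end{array}
\]
All entries lie in $B$. So each group acts semilinearly on $B$, which is a two-dimensional left vector space over $\Q(u)\simeq M$. Its action on $M\oplus B$ is the required lift.
\end{proof}

\begin{lemma}\label{lem:contain}
Every group listed in \S\ref{sec:N}, other than those in \eqref{eq:five}, is conjugate to a subgroup of one of $X_1,\dots,X_8$.
\end{lemma}

\begin{proof}
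A group with no fixed point lies in one of $X_1,\dots,X_4$ by construction, unless it is $\Delta_{7,3}\rtimes W'$. A Borel subgroup of $X_4$ has order $42$ and irreducible unitary part. By Lemma~\ref{lem:eight} and \S\ref{sec:none}, it is conjugate to $\Delta_{7,3}\rtimes(\cyc3\times\langle c\rangle)$. So $X_4$ contains the remaining two groups, and also $\Delta_{7,3}\rtimes\langle c\rangle$.

For groups with one fixed point we may assume that $m$ is even, since no group in \eqref{eq:odd} appears in \eqref{eq:five}. By definition, $\Gamma(m,P,\chi,q)$ is conjugate into $\Gamma(m',P',\chi',q')$ whenever
\begin{equation}\label{eq:incl}
m\mid m',\qquad P\subset P',\qquad\chi'|_P=\chi^{m'/m},\qquad q\in q'P'\ \text{ or }\ q=\none.
\end{equation}
The stabilizer of $(1:0:0)$ in $X_2$ has order $144$, with $m=6$ and $P=\dih6$. By Table~\ref{tab:one} it is $Y=\Gamma(6,\dih6,\eps,1)$.

The character $\eps$ of $\sym4$ is the sign. The character $\eps$ of $\dih6$ is trivial on exactly one of the two subgroups $\dih3$. So \eqref{eq:incl} gives the following inclusions, which cover every entry of Table~\ref{tab:one} with $m=4$ or $6$ except those in \eqref{eq:five}.
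\[
\begin{array}{c|l|c}
m&(P,\chi,q)&\text{lies in}\\\hline
4&P\ne\cyc3,\dih3;\quad(\cyc3,1,1);\quad(\dih3,\eps,\none\text{ or }1)&X_5\\
4&(\cyc3,1,*);\quad(\dih3,1,\none\text{ or }*)&X_8\\
6&P\ne\cyc2,\dih2,\alt4;\quad(\cyc2,1\text{ or }\eps,1);\quad(\dih2,\eps,\none\text{ or }1)&Y\\
6&(\cyc2,1,*);\quad(\dih2\text{ or }\alt4,\,1,\,\none\text{ or }*)&X_7
\end{array}
\]
Let $m=2$. If $P$ is $\cyc4$, $\dih4$ or $\sym4$, the group lies in $X_6$. If $P$ is $\cyc1$, $\cyc2$ or $\dih2$, or if $(P,\chi)=(\alt4,1)$, it lies in $\Gamma(4,P,1,q)$. Otherwise it lies in $\Gamma(6,P,\chi^3,q)$. None of these larger groups is in \eqref{eq:five}.

Finally, consider the groups $\Delta\rtimes\langle c\rangle$ of \S\ref{sec:several}. Those with $\Delta$ in $T[4]$ or $T[6]$ lie in $X_1$ or $X_2$, and $\Delta_{7,3}$ was treated above. The groups $\Delta_{8,3}$, $\Delta_{8,5}$, $\Delta_{12,5}$, $\Delta_{12,7}$ are generated by $[i,\zeta_8]$, $[\zeta_8^3,i]$, $[i,\zeta_6]$, $[\omega,i]$. Their invariants $(m,P,\chi)$ are
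\[
(2,\cyc4,\eps),\qquad(4,\cyc2,\eps),\qquad(4,\cyc3,1),\qquad(6,\cyc2,1).
\]
Adjoining $c$ amounts to taking for $q$ any rotation that reverses the axis of $P$. Every rotation axis of $\sym4$ is reversed by an element of $\sym4\setminus\alt4$. By \eqref{eq:incl}, these four groups lie in $X_6,X_5,X_5,X_7$ respectively.
\end{proof}

\begin{lemma}\label{lem:maximal}
None of $X_1,\dots,X_8$ is conjugate to a subgroup of another.
\end{lemma}

\begin{proof}
The eight groups are distinct entries of our list. In view of their orders, only $X_6$, $X_7$ and $X_8$ could lie in another. They contain $\Delta_{8,3}$, $\Delta_{12,7}$ and $\Delta_{12,5}$ respectively. By Lemmas~\ref{lem:diag} and~\ref{lem:eight}, the larger group must have the same field $M$ in Table~\ref{tab:max}. This leaves $X_7\subset X_2,X_3$ and $X_8\subset X_1,X_5$.

The unitary parts of $X_1$ and $X_3$ have no element of order $12$. The unitary part of $X_7$ contains a quaternion group of order $8$, whereas that of $X_2$ has Sylow $2$-subgroup $\dih4$. An inclusion $X_8\subset X_5$ would respect the unique fixed points. It would then embed the group $\langle P,q\rangle=\dih6$ in $\sym4$, which is impossible.
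\end{proof}

By Proposition~\ref{prop:five} and Lemmas~\ref{lem:eight}--\ref{lem:maximal}, exactly $171-5=166$ groups of type $\ty N$ occur, and $8$ of them are maximal. The other types contribute $239$ groups, of which $21$ are maximal. This proves Theorem~\ref{thm:real}, and with it Theorem~\ref{thm:main}.

\end{document}
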